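\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notn}[thm]{Notation}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\Tbar}{\overline{T}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\inv}{inv}

\title[Cell decompositions of character varieties]{Cell decompositions of character varieties with a regular puncture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a generic $\GL_n(\bC)$ character variety of a punctured surface, with semisimple local monodromies of which one is regular and at least one other is not scalar. We show that $X$ has a filtrable decomposition into cells $(\bC^*)^{d-2b}\times\bA^b$, where $d=\dim X$. The proof encodes $X$ by chains of partial flags and simplifies these by contraction, cutting and the removal of bigons. Mellit and Su obtained pieces which become cells after multiplication by an affine space. Our cells need no such factor.
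\end{abstract}

\maketitle

\section{Introduction}

The cohomology of a generic character variety behaves as if the variety were assembled from tori and affine spaces. Here we show that a large class of character varieties really is assembled in this way. We first recall the varieties and what is known about them.

Fix $n\geq 2$, a genus $g\geq 0$ and semisimple elements $C_1,\dots,C_k$ of $\GL_n(\bC)$ which are generic in the sense of Definition~\ref{def:generic}. The \emph{character variety} $X$ parametrises the solutions of
\begin{equation}\label{eq:relation}
[\alpha_1,\beta_1]\cdots[\alpha_g,\beta_g]\,M_1\cdots M_k=1,\qquad M_l \text{ conjugate to } C_l,
\end{equation}
up to simultaneous conjugation. It is a smooth affine variety, and we write $d$ for its dimension. Throughout we assume that $C_k$ is \emph{regular}, that is, it has distinct eigenvalues.

Under this assumption Mellit \cite{Mellit} constructed a vector bundle of rank $\binom n2$ over $X$ whose total space decomposes into cells $(\bC^*)^{d-2b}\times\bA^{b+\binom n2}$. This is the basis of his proof of the curious hard Lefschetz property. In \cite[\S1.4]{Mellit} he raised the question of whether the extra affine space can be cancelled, so as to give a cell decomposition of $X$ itself, and he observed that it can when $n=2$.

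Su \cite{Su} then decomposed $X$ into locally closed pieces $X_\sigma$ satisfying
\[
X_\sigma\times\bA^{\binom n2}\simeq(\bC^*)^{d-2b}\times\bA^{b+\binom n2},
\]
and used them to prove the weak geometric P=W conjecture for $X$. He left open whether $X_\sigma\simeq(\bC^*)^{d-2b}\times\bA^b$, pointing out the relation with the Zariski cancellation problem.

In this work we construct actual cells. Suppose that at least one of $C_1,\dots,C_{k-1}$ is not scalar. We prove that there is a finite partition into locally closed subvarieties
\[
X=\bigsqcup_\sigma X_\sigma,\qquad X_\sigma\simeq(\bC^*)^{d-2b_\sigma}\times\bA^{b_\sigma},
\]
which can be ordered so that every initial union is closed. This is Theorem~\ref{thm:main}. The hypothesis is automatic in genus zero, and in any genus it only excludes what is essentially a once-punctured surface. Our method does not reach that case. Our cells are also defined differently from the pieces of Mellit and Su, and we make no claim about the isomorphism type of theirs.

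The extra affine space in the earlier work is the group of unipotent upper triangular matrices. It appears because an eigenflag of $M_k$ is used to decompose all the other matrices. We instead fix $M_k=C_k$ and take our flags from the \emph{other} punctures. The only group left to divide by is then a torus, so we may forget the fibres of affine bundles without creating stabilisers. The price is that the flags are only partial.

We therefore work with varieties $Y(D)$ of chains of partial flags, some of whose subquotients are glued together according to a diagram $D$. Three operations simplify a diagram: contraction of a gluing, cutting of a gluing, and removal of a bigon. Each of them partitions $Y(D)$ into affine bundles
\[
Y(D)_\sigma\longrightarrow Y(D_\sigma)\qquad\text{of rank}\quad \tfrac12\big(\delta(D)-\delta(D_\sigma)\big),
\]
where $\delta$ is an expected dimension. When the recursion stops, the blocks of the flags all have the same dimension $m\leq n/2$. At this point we divide the eigenvalues of $C_k$ into two sets. We use $m$ of them to complete the flags, and the remaining $n-m$ to solve the equation which closes up the chain. What is left is a torus described by a graph.

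Several of the ingredients are familiar from other settings. Chains of flags attached to braids were studied by Shende, Treumann and Zaslow \cite{STZ}, and brought to character varieties in \cite{Mellit}. Refining flags against each other until nothing changes is the procedure of B\'edard \cite{Bedard} and Lusztig \cite{Lusztig}. The removal of bigons is a version for partial flags of the reduction of Deligne and Lusztig \cite{DL}, combined with cyclic shifts as in Geck and Pfeiffer \cite{GP}. Dividing the eigenvalues amounts to splitting a linear factor off a matrix polynomial \cite{GLR}. The last step is Deodhar's decomposition \cite{Deodhar}, used together with a Lang map as Dudas \cite{Dudas} does for Deligne--Lusztig varieties.

Section~\ref{sc:back} fixes notation. In Section~\ref{sc:diagrams} we introduce diagrams and treat those whose flags are complete. Section~\ref{sc:main} contains the recursion and the proof of the main theorem. Section~\ref{sc:example} runs the recursion for the four-punctured sphere.

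\section{Background and notation}\label{sc:back}

All varieties are reduced and defined over $\bC$. An action is called free if all stabilisers are trivial.

\subsection{Character varieties}

Let $V=\bC^n$, and let $\mu^l_1,\mu^l_2,\dots$ be the multiplicities of the eigenvalues of $C_l$.

\begin{defn}\label{def:generic}
The tuple $(C_1,\dots,C_k)$ is \emph{generic} if $\prod_l\det C_l=1$, and if for $0<n'<n$ no choice of $n'$ eigenvalues from each $C_l$, counted with multiplicity, has total product $1$.
\end{defn}

For a generic tuple the variety of solutions of \eqref{eq:relation} is a principal $\PGL_n$-bundle over $X$, and $X$ is empty or smooth of dimension
\[
d=(2g-2+k)n^2-\sum_{l,a}(\mu^l_a)^2+2;
\]
see \cite[\S2.1]{HLRV} and \cite[\S1.1]{Su}. Put $t=C_k^{-1}$, let $T$ be its centraliser, which is a maximal torus, and let $\Tbar=T/\bC^*$. Let $R$ be the variety of solutions of
\[
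[\alpha_1,\beta_1]\cdots[\alpha_g,\beta_g]\,M_1\cdots M_{k-1}=t,\qquad M_l\text{ conjugate to }C_l .
\]
It is the fibre over $C_k$ of the equivariant map sending a solution of \eqref{eq:relation} to $M_k$. Hence $R\to X$ is a principal $\Tbar$-bundle.

\subsection{Flags}

A \emph{flag} $H$ in a vector space $W$ is a chain $0=H^0\subsetneq H^1\subsetneq\dots\subsetneq H^r=W$. The $H^a$ are its \emph{members}, the quotients $H^a/H^{a-1}$ are its \emph{blocks}, and the list of their dimensions is its \emph{type}. The flag is \emph{trivial} if $r=1$, and \emph{complete} if every block is a line.

Any two flags $H$, $K$ have a common splitting $W=\bigoplus W_{ab}$, in which $H^a$ is the sum of the terms with first index at most $a$, and $K^b$ is the sum of those with second index at most $b$. The numbers $m_{ab}=\dim W_{ab}$ carry the same information as the numbers $\dim H^a\cap K^b$. The space
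\[
(H^a\cap K^b)/(H^{a-1}\cap K^b+H^a\cap K^{b-1})\simeq W_{ab}
\]
is canonically a subquotient of both the $a$-th block of $H$ and the $b$-th block of $K$.

We say that $H$ and $K$ are in \emph{position} $\pi\in S_r$ if both have $r$ blocks and $m_{ab}\neq0$ exactly when $b=\pi(a)$. The $a$-th block of $H$ is then canonically isomorphic to the $\pi(a)$-th block of $K$. If $H$ has type $(m_1,\dots,m_r)$, we put
\[
\inv(\pi)=\sum_{a<a',\ \pi(a)>\pi(a')}m_am_{a'} .
\]
When $\pi$ is the transposition $\sigma_a=(a,a+1)$ we speak of a \emph{crossing}. In this case the flags differ only in their $a$-th members. These give complementary subspaces $A$, $B$ of $W'=H^{a+1}/H^{a-1}$, and the canonical isomorphisms come from the projections $A\to W'/B$ and $B\to W'/A$.

\begin{lem}\label{lm:flags}
\begin{enumerate}
\item Let $H$, $K$ be in position $\pi$. Choose a flag in each block of $H$ and carry it to the corresponding block of $K$. The resulting refinements of $H$ and $K$ are in position $\tilde\pi$, where $\tilde\pi$ moves the pieces of each block together and keeps their order. Every pair of flags of these types in position $\tilde\pi$ arises in this way, and its canonical isomorphisms are induced by those of $H$, $K$.
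\item Let $\pi=\pi''\pi'$, where the lengths in $S_r$ add up. Forgetting the middle flag is an isomorphism from the triples of flags in successive positions $\pi',\pi''$ to the pairs in position $\pi$. The canonical isomorphisms compose.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) is read off from a common splitting. For complete flags, part (2) is a standard property of the Bruhat decomposition. In general, a common splitting of a pair provides a middle flag for which the canonical isomorphisms compose. Conversely, given a triple, choose complete flags in the blocks of the first flag and carry them along. This gives a triple of complete flags for which the lengths still add up. By (1), the outer flags of the original triple are therefore in position $\pi$ and determine the middle one. So the map is a $\GL(W)$-equivariant bijection onto a single orbit, and hence an isomorphism.
\end{proof}

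\subsection{Affine bundles}

An \emph{affine bundle} is a torsor under a vector bundle. It is \emph{equivariant} for a group if the group acts compatibly on the base and the total space, by affine maps between the fibres. A \emph{tower} is a composite of affine bundles, and its \emph{rank} is the dimension of its fibres.

\begin{lem}\label{lm:tower}
\begin{enumerate}
\item The total space of a tower of rank $b$ over $(\bC^*)^a\times\bA^{b'}$ is isomorphic to $(\bC^*)^a\times\bA^{b+b'}$.
\item If a torus acts freely on the total space of an equivariant tower, then it acts freely on the base.
\end{enumerate}
\end{lem}

\begin{proof}
It is enough to treat one affine bundle. Over an affine base it has a section, and every vector bundle on $(\bC^*)^a\times\bA^{b'}$ is trivial by Swan's theorem \cite{Swan}. This gives (1). The stabiliser of a point of the base is linearly reductive and acts on the fibre by affine maps, so it fixes a point of the fibre. This gives (2).
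\end{proof}

A finite partition of a variety is \emph{filtrable} if its pieces can be ordered so that every initial union is closed. The partition by the values of finitely many semicontinuous functions is filtrable. Filtrability is preserved under taking preimages, and under subdividing each piece by a filtrable partition.

\section{Diagrams}\label{sc:diagrams}

In this section and the next, $V$ is any vector space of dimension $n\geq 1$ and $t\in\GL(V)$ is any element with distinct eigenvalues. The tori $T$ and $\Tbar$ are as before.

\subsection{Chains of flags}

\begin{defn}\label{def:chain}
A \emph{chain} consists of flags $F_0,F_1,\dots,F_N=tF_0$ in $V$, together with the following data for each $i\in\{1,\dots,N\}$. The \emph{step} $i$, from $F_{i-1}$ to $F_i$, is of one of two kinds.
\begin{enumerate}
\item At a \emph{transverse} step, $F_{i-1}$ and $F_i$ are in a given position $\pi_i$, which may be the identity.
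\item At a \emph{glued} step, we are given integers $p<q$. The two flags have members of dimensions $p$ and $q$, and they have the same members in dimensions $\leq p$ and $\geq q$. The quotient $W_i$ of the $q$-dimensional member by the $p$-dimensional one is the \emph{window} of the step.
\end{enumerate}
The glued steps are matched in \emph{pairs} $\{i,j\}$ with $i\neq j$. For each pair the chain includes mutually inverse isomorphisms $\phi_i\colon W_i\to W_j$ and $\phi_j\colon W_j\to W_i$. We require that $\phi_i$ carries the flags induced by $F_{i-1}$ and $F_i$ to those induced by $F_j$ and $F_{j-1}$, respectively.
\end{defn}

A pair is \emph{simple}, \emph{one-sided} or \emph{two-sided} according as none, one or both of the two flags induced on $W_i$ are non-trivial.

Each block of each flag in a chain has a \emph{successor}, and an isomorphism onto it which we call its \emph{transport}. They are defined as follows.
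\begin{itemize}
\item If step $i$ is transverse, a block of $F_{i-1}$ goes to the corresponding block of $F_i$ by the canonical isomorphism.
\item If step $i$ is glued to step $j$, a block of $F_{i-1}$ outside $W_i$ goes to the same block of $F_i$ by the identity. A block of $F_{i-1}$ inside $W_i$ goes to a block of $F_j$ by $\phi_i$.
\item A block of $F_N$ goes to a block of $F_0$ by $t^{-1}$.
\end{itemize}
Taking successors permutes the blocks of $F_0,\dots,F_N$. The cycles of this permutation are the \emph{circuits}. All blocks of a circuit have the same dimension, its \emph{rank}. The composite of the transports around a circuit is its \emph{holonomy}.

\begin{defn}\label{def:diagram}
A \emph{diagram} $D$ consists of the discrete data of a chain (the types of the flags, the $\pi_i$, the integers $p,q$ and the matching) and a \emph{label} in $\bC^*$ for each circuit. We write $Y(D)$ for the variety of chains with these discrete data in which the holonomy of every circuit is multiplication by its label. We put
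\[
\delta(D)=\sum_{i\text{ transverse}}\inv(\pi_i)+\sum_{\text{pairs }\{i,j\}}(\dim W_i)^2-\sum_{\text{circuits}}(\text{rank})^2-n+2 .
\]
The diagram is \emph{simple} if all its pairs are simple.
\end{defn}

The torus $\Tbar$ acts on $Y(D)$. By Lemma~\ref{lm:flags}(2), we may drop a transverse step whose position is the identity, or factor a transverse step into crossings along a reduced word. Neither operation changes $Y(D)$ or $\delta(D)$.

\begin{notn}\label{notn:insert}
Take a block $W$ of a flag $F_i$, and a semisimple conjugacy class in $\GL(W)$ whose distinct eigenvalues are ordered as $c_1,\dots,c_r$. Replace $F_i$ by three flags $F_i,F',F_i$, where $F'$ refines $W$ by a flag whose type lists the multiplicities of the $c_a$. Glue the two new steps to each other, with window $W$. The gluing map of the first step is then an element $M\in\GL(W)$ preserving the new flag.

Each new block of $F'$ is a circuit by itself, and we label the $a$-th one by $c_a^{-1}$. This says that $M$ acts on that block by $c_a$. So $M$ ranges over the given class and determines $F'$. The transport from the first copy of $W$ to the second is $M$. We call this \emph{inserting $M$ on $W$}.
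\end{notn}

\begin{prop}\label{prop:initial}
There is a diagram $D$ with $\delta(D)=d$ and a $\Tbar$-equivariant isomorphism $R\simeq Y(D)$. If one of $C_1,\dots,C_{k-1}$ is not scalar, then $D$ has a non-trivial flag.
\end{prop}

\begin{proof}
Start from the trivial flag and insert $M_{k-1},\dots,M_1$ in this order. Then add four steps for each handle, in the order $g,\dots,1$. These steps have trivial flags and window $V$. The first is glued to the third by $\beta^{-1}$, and the second to the fourth by $\alpha$. The transport from the beginning to the end of the four steps is $\alpha\beta\alpha^{-1}\beta^{-1}$.

Apart from the circuits created in Notation~\ref{notn:insert} there is a single circuit, of rank $n$. Giving it the label $1$ imposes the equation of $R$. Finally,
\[
\delta(D)=(2g+k-1)n^2-n^2-\sum_{l<k}\sum_a(\mu^l_a)^2-n+2=d.\qedhere
\]
\end{proof}

\subsection{Complete flags}

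Let $E$ be a $t$-invariant complete flag in $V$. Its blocks are the eigenlines $L_1,\dots,L_n$ of $t$.

\begin{prop}\label{prop:complete}
Let $D$ be a simple diagram whose flags are complete and whose transverse steps are crossings. Partition $Y(D)$ according to the Schubert cells, relative to $E$, which contain $F_0,\dots,F_N$. Let $Y$ be a non-empty piece on which $\Tbar$ acts freely. Then $Y$ is an equivariant tower of rank $b$ over $\Tbar\times(\bC^*)^a$, where $\Tbar$ acts on the first factor and $a+2b=\delta(D)$.
\end{prop}

\begin{proof}
The flag $E$ identifies every one-dimensional subquotient of $V$ with one of the $L_p$. In particular it does so for every block of the chain. At a crossing we have a plane $W$ with two distinct lines $A$, $B$, coming from the earlier and the later flag. The flag $E$ induces a line $J\subset W$, with $J\simeq L_p$ and $W/J\simeq L_q$ for some $p<q$. There are three cases.
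\begin{enumerate}
\item \emph{Up}: $A=J$. The possible $B$ form an affine line.
\item \emph{Down}: $B=J$. There is no choice for $B$.
\item \emph{Stay}: $A$, $B$ and $J$ are distinct. The choice of $B$ is equivalent to that of the isomorphism $x\colon W/J\simeq A\to W/B\simeq J$, which is the difference of the sections of $W\to W/J$ given by $A$ and $B$.
\end{enumerate}
The Schubert cells determine which case occurs, and their dimension changes by $+1$, $-1$ and $0$ respectively. Since $F_0$ and $tF_0$ lie in the same cell, there are as many ups as downs, say $b$. At an up or a down, the two transports are the identity maps of $L_p$ and $L_q$. At a stay they are $x\colon L_q\to L_p$ and $-x^{-1}\colon L_p\to L_q$.

We first solve the condition $F_N=tF_0$. Let $F$ be the $T$-fixed flag in the cell of $F_0$. Let $U$ be the group of unipotent maps preserving $E$. Let $U'\subset U$ be the product of the root subgroups which move $F$; it is a subgroup acting simply transitively on the cell. Let $Z$ be the variety of sequences of flags with the prescribed steps and cells which start at $F$, with no condition relating the last flag to the first.

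An arbitrary such sequence is uniquely $uz$, with $u\in U'$ and $z\in Z$. If $z$ ends at $vF$ with $v\in U'$, then $uz$ satisfies $F_N=tF_0$ exactly when $tut^{-1}=uv$. In terms of the eigenvalues $t_p$ of $t$ this reads
\[
(t_p/t_q-1)\,u_{pq}=v_{pq}+\sum_{p<s<q}u_{ps}v_{sq}\qquad(p<q).
\]
By induction on $q-p$ there is a unique solution $u\in U'$, and it is polynomial in $v$. So the sequences with $F_N=tF_0$ form a variety equivariantly isomorphic to $Z$. The maps $x$ are the same for $z$ and $uz$, because $U$ acts trivially on the $L_p$.

Call the stays and the pairs \emph{edges}, and let $e$ be their number. After choosing eigenvectors, each edge carries a variable $x$ or $\phi_i$ in $\bC^*$. By the three cases above, the chains with the prescribed cells form an equivariant tower of rank $b$ over $(\bC^*)^e$. The holonomies are functions on this base. Hence $Y$ is a tower of rank $b$ over the subvariety $Q\subset(\bC^*)^e$ defined by the labels.

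Consider two graphs with this set of edges. The vertices of $\Gamma_1$ are the $L_p$, and an edge joins the source and target of its variable. The vertices of $\Gamma_2$ are the circuits. A variable $x$ occurs in exactly two transports, once as $x$ and once as $\pm x^{-1}$, and its edge joins the circuits containing them.

These graphs have the same connected components. Indeed, each edge involves four blocks, the sources and targets of its two transports, and every other transport stays over the same $L_p$. For both graphs the components are the classes of the equivalence relation on blocks which is generated by taking successors and identifying these four blocks.

By Lemma~\ref{lm:tower}(2), $\Tbar$ acts freely on $Q$. So $\Gamma_1$ is connected, since rescaling the $L_p$ in one component acts trivially on $Q$. Hence $\Gamma_2$ is connected. The equations of $Q$ are monomial, and their exponents form the incidence matrix of $\Gamma_2$. Solving for the variables on a spanning tree shows that $Q$, which is non-empty, is a coset of a subtorus of dimension $e-\#\text{circuits}+1$. The torus $\Tbar$ acts on it freely by translations, and a subtorus is a direct factor. Therefore $Q\simeq\Tbar\times(\bC^*)^a$ with $a=e-\#\text{circuits}-n+2$. Since $e+2b$ is the number of crossings plus the number of pairs, $a+2b=\delta(D)$.
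\end{proof}

\section{Cell decomposition of the character variety}\label{sc:main}

We say that $D$ \emph{reduces} to diagrams $D_1,\dots,D_s$ if $Y(D)$ has a filtrable partition into $T$-stable pieces $Y_1,\dots,Y_s$, possibly empty, such that $Y_\sigma$ is an equivariant tower over $Y(D_\sigma)$ of rank $\frac12(\delta(D)-\delta(D_\sigma))$. Reductions can be composed.

\subsection{Contraction and cutting}

\begin{lem}[Contraction]\label{lm:contract}
Let $\{i,j\}$ be a one-sided pair, named so that $W_i$ is a block of $F_{i-1}$, and let $O$ be the circuit of this block. There is a diagram $D'$ with $Y(D)\simeq Y(D')$ equivariantly and $\delta(D')=\delta(D)$. It is obtained by removing the pair and refining the blocks of $O$. Its circuits correspond to the circuits of $D$ other than $O$, with the same ranks.
\end{lem}

\begin{proof}
Let $H$ be the flag induced by $F_i$ on $W_i$, and $H'$ the flag induced by $F_{j-1}$ on $W_j$. Both are non-trivial. The circuit $O$ goes from the block $W_i$ of $F_{i-1}$ to the block $W_j$ of $F_j$ by $\phi_i$, and then returns by a composite of transports $h\colon W_j\to W_i$. The map $h$ does not involve $\phi_i$ or $\phi_j$, because the only other transports which use them are those of the blocks of $H'$, and these have smaller dimension.

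If $\lambda$ is the label of $O$, its equation is $\phi_i=\lambda h^{-1}$. We use this to eliminate $\phi_i$. The condition $\phi_i(H)=H'$ becomes $h(H')=H$.

Refine each block of $O$ by carrying $H'$ along the transports which make up $h$. The condition $h(H')=H$ says that the refined flags $F_{i-1}$ and $F_i$ are equal. The refined flags $F_{j-1}$ and $F_j$ are equal by construction. We declare steps $i$ and $j$ to be transverse, with the identity as position. The other transverse steps remain transverse by Lemma~\ref{lm:flags}(1). The other pairs keep their windows and gluing maps, which respect the refined flags. This defines the discrete data of $D'$.

Conversely, take a chain with these discrete data and forget the refinements. By Lemma~\ref{lm:flags}(1) and Definition~\ref{def:chain}, the forgotten flags correspond under each of the transports which make up $h$. So $h(H')=H$, and the two constructions are mutually inverse.

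In $D$, a block of $H'$ was sent to the corresponding block of $H$ by $\phi_j$. In $D'$ it reaches the same block through the pieces of the blocks of $O$, by the map induced by $h=\lambda\phi_j$. Every new block lies on one of these paths. So the circuits are as stated, and we multiply each label by $\lambda$ once for each such path in its circuit. Finally, refinement does not change $\inv$, and the contributions of the removed pair and of $O$ to $\delta$ cancel.
\end{proof}

\begin{lem}[Cutting]\label{lm:cut}
Let $\{i,j\}$ be a two-sided pair with $\dim W_i=w$. Then $D$ reduces to diagrams in which steps $i$ and $j$ are replaced by transverse steps and by pairs whose windows have dimension less than $w$. The circuits of $D$ persist, and all new circuits have rank less than $w$.
\end{lem}

\begin{proof}
Let $H$ and $K$ be the flags induced on $W_i$ by $F_{i-1}$ and $F_i$, with types $(h_a)$ and $(k_b)$. Partition $Y(D)$ by the numbers $m_{ab}$ of $H$ and $K$, and fix a piece. The flag $K$ induces a flag in each block of $H$, and $H$ induces one in each block of $K$. The two resulting refinements both have as blocks the non-zero $W_{ab}$, listed in the two lexicographic orders.

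Replace step $i$ by the following sequence of steps:
\begin{enumerate}
\item for each block $a$ of $H$, a step which has this block as window and refines it;
\item a transverse step from the refinement of $H$ to the refinement of $K$;
\item for each block $b$ of $K$, a step which has this block as window and forgets its refinement.
\end{enumerate}
Replace step $j$ by the image of this sequence under $\phi_i$, in reverse order. Glue corresponding steps of kinds (1) and (3) by the maps $\psi_a$ and $\chi_b$ which $\phi_i$ induces on the blocks of $H$ and $K$.

The blocks of $F_{i-1}$ and $F_{j-1}$ are transported to the same blocks of $F_i$ and $F_j$ as before, by the same maps. There is one new circuit for each non-zero $W_{ab}$. Its holonomy is the map induced by $\chi_b$ followed by the inverse of the map induced by $\psi_a$, and we label it by $1$. This gives a diagram $D'$ and an equivariant morphism from our piece to $Y(D')$.

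A point of $Y(D')$ determines the original flags, and they have the prescribed $m_{ab}$. The fibre over it consists of the maps $\phi_i$ which respect both flags and induce the given $\psi_a$ and $\chi_b$. Choose common splittings of $W_i$ and $W_j$. A map respecting both flags has components from $(a,b)$ to $(a',b')$ for $a'\leq a$ and $b'\leq b$. The $\psi_a$ prescribe those with $a'=a$, and the $\chi_b$ those with $b'=b$. The new labels say that these prescriptions agree where they overlap. The remaining components are arbitrary, and $\phi_i$ is always invertible. So we have an affine bundle of rank
\[
r=\sum_{a'<a,\ b'<b}m_{ab}m_{a'b'} .
\]
If $\pi$ is the position in (2), expanding $w^2=(\sum m_{ab})^2$ gives
\[
w^2=\sum_a h_a^2+\sum_b k_b^2-\sum_{a,b}m_{ab}^2+2\inv(\pi)+2r .
\]
This is the identity $\delta(D)=\delta(D')+2r$.
\end{proof}

\begin{rem}\label{rem:incidence}
Given a $t$-invariant complete flag $E$, an \emph{incidence condition} on a chain requires a given member of a given $F_i$ to lie in a given member of $E$. Contraction and cutting never forget a member of a flag. Hence an incidence condition on $Y(D)$ is the pullback of an incidence condition on $Y(D')$.
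\end{rem}

\subsection{Bigons}

A \emph{bigon} consists of two consecutive crossings with the same position. In a subquotient $W$ of $V$, its three flags give subspaces $A$, $J$, $B$ with $A\oplus J=W=J\oplus B$. Put $a=\dim A=\dim B$ and $b=\dim J$.

\begin{lem}\label{lm:bigon}
A diagram $D$ with a bigon reduces to diagrams $D_c$, for $0\leq c\leq\min(a,b)$, in which the circuits of $D$ persist and the bigon is changed as follows.
\begin{enumerate}
\item If $c=0$, it is deleted, and there are no new circuits.
\item If $c=a=b$, it is replaced by one crossing and one simple pair, and there are no new circuits.
\item Otherwise, it is replaced by one crossing and two pairs with windows of dimensions $a$ and $b$. A new pair with window of dimension $\max(a,b)$ is one-sided, and all new circuits have rank less than $\max(a,b)$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $I=A\cap B$ and $S=A+B$, and partition $Y(D)$ by $c=\dim A/I$. The subspace $J$ enters the holonomies only through the two composite transports
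\[
\psi\colon A\to W/J\to B,\qquad \chi\colon W/A\to J\to W/B .
\]
The map $\psi$ is the identity on $I$, and $\chi$ induces the identity on $W/S$. They induce maps $\bar\psi\colon A/I\to B/I$ and $\bar\chi\colon S/A\to S/B$. For $x\in A$ we have $\psi x-x\in J$. Under the identifications $B/I\simeq S/A$ and $A/I\simeq S/B$, this gives $\bar\chi\bar\psi=-1$.

Conversely, let $\psi$ and $\chi$ be isomorphisms with these three properties. Write a complement $J$ to $A$ as the image of a section $s\colon W/A\to W$. Then $J$ is complementary to $B$ and gives rise to $\psi$ and $\chi$ exactly when
\[
s\equiv\chi\pmod B,\qquad s(\psi x+A)=\psi x-x\quad(x\in A).
\]
Since $W/I$ is the fibre product of $W/A$ and $W/B$ over $W/S$, the first condition prescribes $s$ modulo $I$. The second prescribes $s$ on $S/A$. It is well defined because $\psi$ is the identity on $I$, and it is compatible with the first because $\bar\chi\bar\psi=-1$. So replacing $J$ by $(\psi,\chi)$ is an affine bundle, with fibres modelled on $\Hom(W/S,I)$. Its rank is $(a-c)(b-c)$.

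It remains to express $(\psi,\chi)$ by a diagram. If $c=0$, both maps are the identity and we delete the bigon.

If $c=a=b$, then $\psi$ is arbitrary and determines $\chi$. We use a glued step with window $A$, the crossing from $A$ to $B$, and a glued step with window $B$. The first is glued to the last by $\psi$. The composite transports are $\psi$ and $-\chi$, so it suffices to change the sign of one label.

In the remaining case we use the following sequence of flags in $W$, listed by their intermediate members, where $I=0$ and $S=W$ are to be omitted:
\[
(A),\quad(I,A),\quad(I,A,S),\quad(I,B,S),\quad(I,B),\quad(B).
\]
The middle step is a crossing. The first and fifth steps have windows $A$ and $B$ and are glued by $\psi$. The second and fourth have windows $W/A$ and $W/B$ and are glued by $\chi$. The transports from the first flag to the last are $\psi$ and $\chi$. The new circuits are those of $I$, $W/S$ and $A/I$, of ranks $a-c$, $b-c$ and $c$. The labels $1$, $1$ and $-1$ express the three properties above.

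The bigon contributed $2ab$ to $\delta$. In the last case its replacement contributes
\[
a^2+b^2+c^2-(a-c)^2-(b-c)^2-c^2=2ab-2(a-c)(b-c),
\]
as required. In the first two cases it contributes $0$ and $2a^2$, again as required.
\end{proof}

Let $D$ be simple. All its flags have the same number $r$ of blocks, and the flag does not change at a glued step. After factoring the transverse steps into crossings, we obtain a \emph{word} in $\sigma_1,\dots,\sigma_{r-1}$. A \emph{strand} of $D$ is a circuit of the chain obtained by ignoring the gluings, that is, by treating every glued step as a transverse step with the identity as position. Each glued step is located on a strand, namely that of its window.

The following changes preserve $Y(D)$, $\delta(D)$ and the ranks of the circuits.
\begin{itemize}
\item We may \emph{rotate} the chain, replacing $F_0,\dots,F_N$ by $F_1,\dots,F_N,tF_1$.
\item We may \emph{slide} a glued step along its strand, past a crossing or past a glued step with a different window. The gluing map is composed with the canonical isomorphism between the old and the new window.
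\item We may apply a braid relation to consecutive crossings, by Lemma~\ref{lm:flags}(2).
\end{itemize}
Since glued steps can be slid out of the way, the word may be changed by arbitrary rotations and braid relations. The next lemma is well known (compare \cite{GP}), and we include the short proof.

\begin{lem}\label{lm:words}
By rotations and braid relations, every word can be changed into one which contains a factor $\sigma_i\sigma_i$, or into one whose indices are strictly increasing.
\end{lem}

\begin{proof}
Suppose that no equivalent word contains a square, and choose one whose sum of indices is minimal. We claim that $\sigma_{i+1}$ occurs between any two cyclically consecutive occurrences of $\sigma_i$. Otherwise take a segment where this fails, with $i$ minimal. It contains $\sigma_{i-1}$ at most once. If it contains no $\sigma_{i-1}$, commutation produces $\sigma_i\sigma_i$. If it contains one, commutation produces $\sigma_i\sigma_{i-1}\sigma_i$, and the braid relation lowers the sum of indices. This proves the claim. So if $\sigma_i$ is repeated then $\sigma_{i+1}$ is repeated, and hence no letter is repeated.

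We sort a word with distinct letters by induction on its length. Its largest letter $\sigma_i$ commutes with all the others except $\sigma_{i-1}$. If $\sigma_{i-1}$ is absent, we sort the rest and then move $\sigma_i$ to the end. Otherwise we rotate $\sigma_{i-1}$ to the front, move $\sigma_i$ next to it, and treat $\sigma_{i-1}\sigma_i$ as a single letter.
\end{proof}

A \emph{Coxeter diagram} is a simple diagram whose word has strictly increasing indices.

\begin{prop}\label{prop:reduce}
Every diagram with a non-trivial flag reduces to Coxeter diagrams with non-trivial flags.
\end{prop}

\begin{proof}
Give weight $2m$ to each circuit of rank $m$, and weight $2m-1$ to each pair which is not simple and has window of dimension $m$. Let $\Phi(D)$ be the multiset of weights. We compare multisets by the multiplicity of the largest weight at which they differ, which is a well-order. We use induction on $\Phi(D)$, and for fixed $\Phi(D)$ on the sum of the lengths of the $\pi_i$.

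Contraction removes a circuit of some rank $m$. A simple pair which stops being simple has a block of this circuit as one of its windows, so it acquires weight $2m-1$. Hence $\Phi$ decreases. Cutting removes a weight $2w-1$ and adds only smaller weights, so again $\Phi$ decreases. We may therefore assume that $D$ is simple.

By Lemma~\ref{lm:words}, we can turn $D$ into a Coxeter diagram or into one with a bigon, without changing $\Phi$ or the length. In cases (1) and (2) of Lemma~\ref{lm:bigon}, $\Phi$ is unchanged and the length drops. In case (3) we go on to contract a new pair with window of dimension $m=\max(a,b)$. The two operations together remove a weight $2m$ and add only smaller weights.

None of these operations makes all the flags trivial.
\end{proof}

\subsection{Coxeter diagrams}

Let $D$ be a Coxeter diagram. If $\sigma_a$ does not occur in its word, then the $a$-th member of $F_0$ is $t$-invariant, and so it is a sum of eigenlines. There are finitely many choices for these invariant members, and they divide $Y(D)$ into open and closed subsets. Fix a non-empty one, $Y$. Identify the successive quotients of the invariant members with sums of eigenlines $V_1,\dots,V_s$.

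Suppose that $V_c$ contains $r_c$ blocks. Up to renumbering, the crossings inside it are $\sigma_1,\dots,\sigma_{r_c-1}$. They permute the blocks cyclically, so these lie on one strand and have the same dimension. The $j$-th crossing replaces the member $F^j$ of the flag in $V_c$ by $tF^j$, and so $F^{j+1}=F^j+tF^j$. It follows that giving the flags in $V_c$ is the same as giving the first member $P_c$, subject to
\begin{equation}\label{eq:cyclic}
V_c=P_c\oplus tP_c\oplus\dots\oplus t^{r_c-1}P_c .
\end{equation}
Define $\ell_c\in\GL(P_c)$ by
\begin{equation}\label{eq:ell}
t^{r_c}p\equiv\ell_c\,p \pmod{tP_c+\dots+t^{r_c-1}P_c}.
\end{equation}
Along the strand, the crossings project $P_c$ to $V_c/(tP_c+\dots+t^{r_c-1}P_c)\simeq t^{r_c}P_c$, and $r_c$ applications of $t^{-1}$ then lead back to $P_c$. So the transport once around the strand is $\ell_c^{-1}$.

Slide all glued steps on this strand to the block $P_c$ at the beginning of the chain, keeping their cyclic order. A point of $Y$ then consists of the subspaces $P_c$ and gluing maps between them. The holonomies are words in the gluing maps and the $\ell_c^{-1}$.

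\begin{prop}\label{prop:split}
Let $D$ be a Coxeter diagram with non-trivial flags such that $\Tbar$ acts freely on $Y(D)$. Then $Y(D)$ has a filtrable partition into $T$-stable pieces, each non-empty one of which has the following description.

There are a $t$-invariant decomposition $V=V^+\oplus V'$ with $V'\neq0$, giving $T=T^+\times T'$, and a diagram $D'$ for $(V',t|_{V'})$ with $\delta(D')=\delta(D)$. The piece is a $T$-equivariant principal $T^+$-bundle over a subset of $Y(D')$ defined by incidence conditions. By contraction and cutting alone, $D'$ reduces to simple diagrams with complete flags.
\end{prop}

\begin{proof}
We keep the notation above. Consider the graph whose vertices are the strands and whose edges are the pairs. Rescaling the $V_c$ which belong to one of its components acts trivially on $Y$. So the graph is connected, and all the $P_c$ have the same dimension $m$. Since the flags are non-trivial, $\sum_c r_c\geq2$.

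\smallskip
\emph{Case 1: some $r=r_c$ is at least $2$.} Write $P=P_c$ and $\ell=\ell_c$. Order the eigenlines in $V_c$ and partition $Y$ by the Schubert cell of $P$ in the Grassmannian of $V_c$. On a given cell, let $V^+$ be the sum of the $m$ pivot lines and $V^-$ the sum of the other eigenlines in $V_c$. Write $t_\pm$ for the restrictions of $t$.

Then $P$ is the image of $\iota=1+Z\colon V^+\to V_c$. Here $Z\colon V^+\to V^-$ is any map which sends each pivot line into the sum of the earlier lines of $V^-$; we call such maps \emph{echelon}. Put
\[
G=t_-Z-Zt_+=t\iota-\iota t_+ .
\]
Each matrix entry of $G$ is a fixed non-zero multiple of the same entry of $Z$. So $Z\mapsto G$ is an automorphism of the space of echelon maps.

Let $P'=G(V^+)$. For $j\geq1$ we have
\[
P+tP+\dots+t^jP=P\oplus(P'+tP'+\dots+t^{j-1}P').
\]
Hence \eqref{eq:cyclic} holds exactly when $G$ is injective and $V^-=P'\oplus\dots\oplus t^{r-2}P'$. Define $\ell'\in\GL(P')$ by \eqref{eq:ell} for $P'$ and $r-1$.

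Work modulo $tP+\dots+t^{r-1}P$, which contains $tP'+\dots+t^{r-2}P'$. For $v\in V^+$ we have $Gv\equiv-\iota t_+v$, and therefore
\[
\ell\iota v\equiv t^r\iota v\equiv t^{r-1}Gv\equiv\ell'Gv\equiv-\iota t_+G^{-1}\ell'Gv .
\]
Identify $P$ with $P'$ by $G\iota^{-1}$. Under this identification
\[
\ell^{-1}=\ell'^{-1}M,\qquad M=-Gt_+^{-1}G^{-1}\in\GL(P').
\]
Let $V'$ be the sum of $V^-$ and the other $V_{c'}$. Take the Coxeter diagram in $V'$ in which $r_c$ is lowered by one and the glued steps on $P$ are moved to $P'$. After these steps insert $M$ on $P'$, as in Notation~\ref{notn:insert}, ordering its eigenvalues like the pivots. This is $D'$. The circuits of $D$ keep their holonomies and their labels.

The flag inserted with $M$ is the image under $G$ of the flag of $V^+$ given by the order of the pivots. So the echelon condition on $G$ says that each of its members lies in a prescribed initial sum of eigenlines of $V^-$.

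\smallskip
\emph{Case 2: all $r_c$ are equal to $1$.} Then $P_c=V_c$ and $\ell_c=t|_{V_c}$. There are at least two strands, so some pair joins two different strands $c$ and $c'$. Put $V^+=V_c$, $t_+=t|_{V^+}$ and $P'=P_{c'}$. Let $G\colon V^+\to P'$ be the gluing map of this pair, and let $V'$ be the sum of the spaces $V_1,\dots,V_s$ other than $V_c$. We may assume that the step of this pair comes first among the glued steps on strand $c$.

Identify $V^+$ with $P'$ by $G$. Delete strand $c$ and the chosen pair. At the place of the deleted step on strand $c'$, put the remaining glued steps of strand $c$, in order, followed by the insertion of $M=Gt_+^{-1}G^{-1}$. This is $D'$. We have spliced the two strands in the same way as the deleted pair spliced the circuits. So the circuits of $D$ again keep their holonomies and their labels.

\smallskip
In both cases, order the eigenlines of $V'$ compatibly with the order of the $V_c$, and with the order already chosen on $V^-$. For the resulting flag $E$, the choice of invariant members and the echelon condition are incidence conditions. The maps $G$ which give a fixed $(P',M)$ form a torsor under $T^+$, and $T^+$ does not change the data expressed in $V'$. So our piece is a principal $T^+$-bundle over the subset of $Y(D')$ defined by these incidence conditions.

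In passing from $\delta(D)$ to $\delta(D')$ we lose a crossing or a pair, which contributed $m^2$. The insertion contributes $m^2-m$, and $n$ drops by $m$. Hence $\delta(D')=\delta(D)$.

If $m=1$, then $D'$ is already simple with complete flags. Suppose that $m>1$. Before the insertion, the graph of strands and pairs is connected. So any two circuits of rank $m$ are linked by a sequence of circuits in which neighbours pass through a common simple pair. One of these circuits passes through the inserted pair, which is one-sided and has a complete flag in its window.

Contracting the inserted pair refines the blocks of this circuit into lines. Every simple pair which joined it to another circuit of rank $m$ becomes one-sided, again with a complete flag in its window. By repeated contraction we therefore remove all circuits of rank $m$, and all flags become complete. Cutting each of the remaining pairs once then leaves only windows of dimension one.
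\end{proof}

\subsection{The decomposition}

\begin{thm}\label{thm:diagram}
Let $D$ be a diagram with a non-trivial flag such that $\Tbar$ acts freely on $Y(D)$. Then $Y(D)$ has a filtrable partition into $T$-stable pieces, each equivariantly isomorphic to $\Tbar\times(\bC^*)^a\times\bA^b$ for some $a,b$ with $a+2b=\delta(D)$. Here $\Tbar$ acts on the first factor.
\end{thm}

\begin{proof}
Apply Proposition~\ref{prop:reduce}. By Lemma~\ref{lm:tower}(2), $\Tbar$ acts freely on the varieties of the resulting Coxeter diagrams, so Proposition~\ref{prop:split} applies to them. The torus $\Tbar'=T'/\bC^*$ is the quotient of $\Tbar$ by $T^+$, and so it acts freely on the base of each principal $T^+$-bundle.

Next reduce each $D'$ by contraction and cutting to simple diagrams with complete flags. By Remark~\ref{rem:incidence}, the incidence conditions select a union of the pieces considered in Proposition~\ref{prop:complete}. The torus $\Tbar'$ acts freely on these pieces, again by Lemma~\ref{lm:tower}(2).

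Altogether we obtain a filtrable $T$-stable partition of $Y(D)$ in which each non-empty piece $Y_0$ has equivariant maps
\[
Y_0\longrightarrow Y_1\longrightarrow Y_2\longrightarrow\Tbar'\times(\bC^*)^a .
\]
The middle map is a principal $T^+$-bundle. The outer maps are towers, of ranks $b'$ and $b''$ say, and $a+2(b'+b'')=\delta(D)$. In particular $Y_0$ is smooth.

By Lemma~\ref{lm:tower}(1), the preimage of $\{1\}\times(\bC^*)^a$ in $Y_2$ is isomorphic to $(\bC^*)^a\times\bA^{b''}$. Its Picard group is trivial, so the $T^+$-bundle has a section over it. Let $\Sigma\subset Y_0$ be the preimage of this section. By Lemma~\ref{lm:tower}(1) again, $\Sigma\simeq(\bC^*)^a\times\bA^{b'+b''}$. By construction $\Sigma$ meets every $\Tbar$-orbit in $Y_0$ exactly once. The action map $\Tbar\times\Sigma\to Y_0$ is thus a bijective morphism of smooth irreducible complex varieties, and hence an isomorphism.
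\end{proof}

\begin{thm}\label{thm:main}
Let $C_1,\dots,C_k\in\GL_n(\bC)$ be semisimple and generic. Suppose that $C_k$ is regular and that at least one of $C_1,\dots,C_{k-1}$ is not scalar. Then, in every genus, the character variety $X$ has a filtrable partition into cells isomorphic to $(\bC^*)^{d-2b}\times\bA^b$, where $d=\dim X$ and $b$ depends on the cell.
\end{thm}

\begin{proof}
Apply Theorem~\ref{thm:diagram} to the diagram of Proposition~\ref{prop:initial}. Since $R\to X$ is a principal $\Tbar$-bundle, the partition of $R$ descends to a filtrable partition of $X$. Its pieces are the quotients by $\Tbar$ of the pieces of $R$.
\end{proof}

\begin{cor}
In genus zero, every generic character variety with semisimple local monodromies, one of which is regular, has such a cell decomposition.
\end{cor}

\begin{proof}
If $C_1,\dots,C_{k-1}$ are all scalar, then \eqref{eq:relation} has no solution with $M_k$ regular, and $X$ is empty.
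\end{proof}

\begin{cor}\label{cor:class}
In the situation of Theorem~\ref{thm:main}, let $N_b$ be the number of cells of codimension $b$. In the Grothendieck ring of varieties, without inverting $\bL=[\bA^1]$, we have
\[
[X]=\sum_b N_b\,(\bL-1)^{d-2b}\,\bL^b .
\]
\end{cor}

\section{An example: the four-punctured sphere}\label{sc:example}

Take $g=0$, $k=4$ and $n=2$, with all $C_l$ regular. Then $d=2$ and $X$ is Fricke's cubic surface. Mellit \cite[\S1.4]{Mellit} found that it is the union of a two-dimensional torus and six affine lines. We follow our recursion in this case, where it is short enough to list in full.

The initial diagram has three one-sided pairs and one circuit of rank two. Contracting one pair makes all flags complete, and the other two pairs become two-sided. Each of them compares two lines in $V$, and cutting it gives two pieces. If the lines are equal, we get no crossings and an affine bundle of rank one. If they are distinct, we get two crossings and an isomorphism.

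Writing $\sigma=\sigma_1$, we obtain four simple diagrams: one with word $\sigma^4$ and rank $0$, two with word $\sigma^2$ and rank $1$, and one with the empty word and rank $2$. In each of them every pair joins a strand to itself. So the last one contributes nothing, as its graph of strands is disconnected.

For a bigon we have $a=b=1$. The case $c=0$ deletes two letters and adds $1$ to the rank. The case $c=1$ deletes one letter and adds a pair which links the two sides of the crossing. A branch in which $c=1$ never occurs ends with a disconnected graph and is empty. The other branches are listed below.

\begin{center}
\begin{tabular}{c|c|c|c}
initial word & values of $c$ & final word & cells\\ \hline
$\sigma^4$ & $1,1,1$ & $\sigma$ & $(\bC^*)^2$\\
$\sigma^4$ & $1,1,0$ & empty & $\bA^1\sqcup\bA^1$\\
$\sigma^4$ & $1,0$ & $\sigma$ & $\bA^1$\\
$\sigma^4$ & $0,1$ & $\sigma$ & $\bA^1$\\
$\sigma^2$ (twice) & $1$ & $\sigma$ & $\bA^1$ each
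\end{tabular}
\end{center}

For the final word $\sigma$ we are in Case 1 of Proposition~\ref{prop:split}. The line $P$ cannot be an eigenline, so it lies in the open Schubert cell and there is one piece. For the empty word we are in Case 2, and the two $t$-invariant flags give two pieces. Comparing Corollary~\ref{cor:class} with Mellit's count shows that none of the listed cells is empty. We recover
\[
X=(\bC^*)^2\sqcup\bA^1\sqcup\bA^1\sqcup\bA^1\sqcup\bA^1\sqcup\bA^1\sqcup\bA^1 .
\]

\end{document}
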